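\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Wq}{\mathbb{W}_q}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}

\title[The End of the Coexistence Continuum]{On the End of the Coexistence Continuum in Cooperative Age-Structured Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the continuum of steady states of two cooperating, diffusing, age-structured species becomes unbounded. For strong cooperation in dimension $n\le5$ it ends, at finite positive fertility, in steady states that blow up at the maximal age. At low fertility every global time-dependent solution dies out, so the classical existence theorem for the model without age structure has no analogue. Both results rest on a universal estimate that excludes regional blow-up for the cooperative Lotka--Volterra system in every smooth bounded domain.
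\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the system
\begin{align}
\partial_a u-\Delta_D u&=-\alpha_1u^2+\alpha_2 uv\ ,\quad a\in J:=(0,a_m)\ ,\quad x\in\Om\ ,\label{1}\\
\partial_a v-\Delta_D v&=-\beta_1 v^2+\beta_2 uv\ ,\quad a\in J\ ,\quad x\in\Om\ ,\label{2}
\end{align}
together with the birth laws
\begin{equation}\label{3}
u(0)=\eta\int_0^{a_m}b_1(a)u(a)\,\rd a\ ,\qquad v(0)=\xi\int_0^{a_m}b_2(a)v(a)\,\rd a\ .
\end{equation}
Its solutions are the equilibria of two cooperating populations structured by age $a$ and position $x$. Here $\Om\subset\R^n$ is a smooth bounded domain, $\Delta_D$ is the Dirichlet Laplacian, and $\lambda_1,\varphi_1>0$ are the principal eigenvalue and eigenfunction of $-\Delta_D$. The coefficients $\alpha_j,\beta_j$ and the fertilities $\eta,\xi$ are positive. The profiles $b_j\in L_\infty^+(J)$ are positive near $a_m$ and satisfy $\int_Jb_je^{-\lambda_1a}\,\rd a=1$. A \emph{coexistence state} is a solution whose components are nonnegative, nonzero elements of
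$$\Wq:=L_q(J,W_{q,D}^2(\Om))\cap W_q^1(J,L_q(\Om))\ ,\qquad q>n+2\ .$$

Walker \cite[Thm.1.1, Thm.1.2]{W} found $\nu\in[0,1)$ such that, for each $\xi>\nu$ with $\xi\ne1$, an unbounded continuum $\mathfrak C$ of coexistence states $(\eta,u,v)$ bifurcates from a semi-trivial branch. His description \cite[Cor.1.3]{W} leaves open in which way $\mathfrak C$ is unbounded, and hence which fertilities it reaches.

The elliptic counterpart
$$-\Delta_Du=u(\lambda-\alpha_1u+\alpha_2v)\ ,\qquad -\Delta_Dv=v(\mu-\beta_1v+\beta_2u)$$
suggests an answer in the superlinear case of \emph{strong cooperation}, $\alpha_2\beta_2>\alpha_1\beta_1$. For $n\le5$, Lou \cite{Lou} proved that it has a positive solution whenever $\lambda,\mu<\lambda_1$, however negative the growth rates are. The restriction on $n$ is optimal. Quittner \cite{Q} extended this theorem to time-periodic coefficients. One would therefore expect coexistence for all $\eta,\xi<1$, with $\mathfrak C$ continuing down to $\eta=0$. We show that this fails for every domain and all birth profiles, and we identify what happens instead.

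\subsection{The Three Regimes}
Fix $\xi>0$. A sequence of coexistence states $(\eta_j,u_j,v_j)$ is called \emph{escaping} if $\eta_j+\|u_j\|_{\Wq}+\|v_j\|_{\Wq}\to\infty$. The first theorem is comparatively elementary and holds in all dimensions.

\begin{thm}\label{T1}
Let $(\eta_j,u_j,v_j)$ be an escaping sequence.
\begin{itemize}
\item[(i)] If $\alpha_2\beta_2<\alpha_1\beta_1$, then $\eta_j\to\infty$.
\item[(ii)] If $\alpha_2\beta_2=\alpha_1\beta_1$, then $\eta_j\to\xi^{-\alpha_1/\beta_2}$.
\item[(iii)] If $\alpha_2\beta_2>\alpha_1\beta_1$, then $(\eta_j)$ is bounded.
\end{itemize}
In particular, $\mathfrak C$ is unbounded with respect to $\eta$ if and only if $\alpha_2\beta_2<\alpha_1\beta_1$.
\end{thm}

\subsection{Strong Cooperation}
Our main results concern the range of Lou's theorem,
\begin{equation}\label{H}
\alpha_2\beta_2>\alpha_1\beta_1\ ,\qquad n\le5\ .
\end{equation}
We set
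$$A_1:=\frac{\alpha_2+\beta_1}{\alpha_2\beta_2-\alpha_1\beta_1}\ ,\qquad A_2:=\frac{\alpha_1+\beta_2}{\alpha_2\beta_2-\alpha_1\beta_1}\ .$$
A \emph{cohort} is a nonnegative solution of \eqref{1}, \eqref{2} in $C^{1,2}(J\times\bar\Om)$, with no condition at the endpoints of $J$. Its \emph{blow-up set} $\Sigma$ consists of those $x\in\bar\Om$ for which $u+v$ is unbounded near $(a_m,x)$. A cohort is \emph{regular} if it is bounded and is the mild solution for an initial value in $L_\infty(\Om)^2$.

\begin{thm}\label{T2}
Suppose \eqref{H}. Every escaping sequence has a subsequence along which $\eta_j\to\eta\in(0,\infty)$ and $(u_j,v_j)\to(u,v)$ in $C^{1,2}_{loc}(J\times\bar\Om)$ and in $L_1(J,L_p(\Om))$ for all $p<\infty$. The limit is a singular steady state in the following sense.
\begin{itemize}
\item[(i)] It is a cohort with positive components, belongs to $C([0,a_m),L_p(\Om))$ for all $p<\infty$, and satisfies \eqref{3}.
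\item[(ii)] Its blow-up set $\Sigma$ is a nonempty compact subset of $\Om$ of measure zero, and $(a_m-a)(u,v)(a,x)\to(A_1,A_2)$ as $a\to a_m$ for $x\in\Sigma$.
\item[(iii)] The birth density $u(0)$ is bounded if and only if $\int_Jb_1(a)(a_m-a)^{-1}\rd a<\infty$. The same holds for $v(0)$ and $b_2$.
\end{itemize}
In particular, singular steady states exist for every $\xi>\nu$ with $\xi\neq1$.
\end{thm}

Thus a priori bounds fail at finite positive fertility, even on an interval. The next theorem shows that no other branch reaches low fertilities, and that no oscillating or growing population can persist there either.

In the time-dependent problem, $\partial_a$ is replaced by $\partial_t+\partial_a$ and the equations are solved along characteristics. A \emph{global solution} is thus a nonnegative measurable pair $(u,v)(t,a,x)$, bounded for bounded $t\ge0$, such that for every $t\ge0$ the birth laws \eqref{3} hold and $a\mapsto(u,v)(t+a,a)$ is a regular cohort.

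\begin{thm}\label{T3}
Suppose \eqref{H}. For every $\ell>0$ there is $\eta_*(\ell)>0$ such that, if $\xi\le\ell$ and $\eta\le\eta_*(\ell)$, then $\|u(t)\|_{L_\infty(J\times\Om)}$ decays exponentially for every global solution. In particular, there is no coexistence state. The same is true with the species interchanged. Hence, if both fertilities are small, every global solution tends to $(0,0)$.
\end{thm}

\subsection{A Universal Estimate}
Under \eqref{H}, Quittner \cite[Thm.1]{Q} proved that
\begin{equation}\label{Q}
\|(u+v)(a)\|_\infty\le C\big(a^{-1}+(a_m-a)^{-1}\big)
\end{equation}
with one constant for all cohorts. (If a component vanishes, this follows by comparison.) The bound just fails to control the integrals in \eqref{3}, and the failure matters. Under Neumann conditions with constant $b_1=b_2$, the functions $(A_1,A_2)/(T-a)$ are coexistence states whose fertilities tend to zero as $T\downarrow a_m$. We must therefore show that the Dirichlet condition prevents such behavior on every set of positive measure, uniformly over all solutions.

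\begin{thm}\label{T4}
Suppose \eqref{H}. Given $p,m\in[1,\infty)$, there is $C>0$ such that every cohort satisfies
\begin{equation}\label{univ}
\|(u+v)(a_m-\tau)\|_{p}\le\frac{C}{\tau\,(1+|\log\tau|)^{m}}\ ,\qquad 0<\tau\le a_m/2\ .
\end{equation}
The blow-up set of every cohort is a compact subset of $\Om$ of measure zero, on which $(a_m-a)(u,v)\to(A_1,A_2)$.
\end{thm}

For a single solution of the scalar subcritical heat equation, the size of the blow-up set was estimated by Vel\'azquez \cite{V}. For systems without gradient structure, the results we know concern radially decreasing solutions, as in \cite{S}, or specially constructed ones, as in \cite{GNZ}. We are not aware of an earlier universal bound such as \eqref{univ}, which is integrable up to the blow-up time.

In a system, the solutions close to the spatially constant blow-up have a stable component. This component depends on $x$ and drives the component that determines the blow-up time. We remove its influence up to an exponentially small error by working with holomorphic extensions. The proof uses the equality of the diffusion coefficients in \eqref{1}, \eqref{2}. Theorems~\ref{T2}--\ref{T4} remain open for $n\ge6$.

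Section~\ref{S2} fixes notation, and Section~\ref{S3} proves Theorem~\ref{T1}. Section~\ref{S4} derives Theorems~\ref{T2} and~\ref{T3} from Theorem~\ref{T4}. The latter is proved in Sections~\ref{S5} and~\ref{S6}, with the help of three lemmas collected in the appendix.

\section{Notations and Preliminaries}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L_p(\Om)$ and put $w:=u+v$. Balls in $\R^n$ are denoted by $B(x,r)$, and $B_r:=B(0,r)$. Constants never depend on the solution considered.

Since \eqref{1}, \eqref{2} is cooperative, it obeys the comparison principle. Regular cohorts satisfy
\begin{equation}\label{pot}
u(a)\le e^{\alpha_2\int_0^a\|v\|_\infty}e^{a\Delta_D}u(0)\ ,\qquad v(a)\le e^{\beta_2\int_0^a\|u\|_\infty}e^{a\Delta_D}v(0)\ .
\end{equation}
We also recall the smoothing estimate
\begin{equation}\label{smooth}
\|e^{a\Delta_D}f\|_\infty\le Ca^{-1/2}\|f\|_p\ ,\qquad a\in J\ ,\quad p\ge n\ .
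\end{equation}
By \cite[Lem.2.1]{W}, coexistence states with bounded fertilities that are bounded in $L_\infty(J\times\Om)$ are bounded in $\Wq$. Hence
\begin{equation}\label{esc}
\eta_j+\|w_j\|_{L_\infty(J\times\Om)}\to\infty\quad\text{along every escaping sequence.}
\end{equation}

For strong cooperation put $\zeta:=u/A_1-v/A_2$. As in \cite{Q}, a computation gives
$$\partial_a\zeta-\Delta_D\zeta=-(\alpha_1u+\beta_1v)\zeta\ .$$
Since $\alpha_1u+\beta_1v\ge c|\zeta|$, comparison with $f'=-cf^2$ shows that every cohort satisfies
\begin{equation}\label{zeta}
\|\zeta(a)\|_\infty\le C/a\ .
\end{equation}

\section{The Three Regimes: Proof of Theorem~\ref{T1}}\label{S3}

\emph{Proof of} (i). Choose $k\in(\beta_2/\beta_1,\alpha_1/\alpha_2)$ and put $c:=\min\{\alpha_1-k\alpha_2,\,k\beta_1-\beta_2\}>0$. Given a coexistence state, let $X:=\max\{\|u(0)\|_\infty,\|v(0)\|_\infty/k\}$. Then $(1,k)X/(1+cXa)$ is a supersolution, so \eqref{3} gives
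$$X\le C(\eta+\xi)\log(1+ca_mX)\ .$$
Thus $w$ is bounded when $\eta$ is, and \eqref{esc} yields (i).

\smallskip
\emph{Proof of} (iii). We only assume $\alpha_2\beta_2\ge\alpha_1\beta_1$. Put $\theta:=\beta_2/(\alpha_1+\beta_2)$ and $g:=u^\theta v^{1-\theta}$. In $J\times\Om$,
$$\partial_ag-\Delta g=\frac{\alpha_2\beta_2-\alpha_1\beta_1}{\alpha_1+\beta_2}\,vg+\theta(1-\theta)\,g\,\Big|\nabla\log\frac uv\Big|^2\ge0\ .$$
Hence $g(a)\ge e^{a\Delta_D}g(0)$. H\"older's inequality and \eqref{3} give $g(0)\ge\eta^\theta\xi^{1-\theta}\int_Jb_1^\theta b_2^{1-\theta}g\,\rd a$. Testing with $\varphi_1$, we obtain
$$\eta^\theta\xi^{1-\theta}\int_Jb_1^\theta b_2^{1-\theta}e^{-\lambda_1a}\,\rd a\le1\ .$$
The integral is positive, so $\eta$ is bounded.

\smallskip
\emph{Proof of} (ii). By the preceding bound it suffices to identify the limit $\eta$ of a convergent subsequence of $(\eta_j)$. Let $X_j:=\max\{\|\alpha_1u_j(0)\|_\infty,\|\alpha_2v_j(0)\|_\infty\}$ and $k:=\beta_2/\alpha_1$. The functions $U_j:=\alpha_1u_j/X_j$ and $V_j:=\alpha_2v_j/X_j$ solve
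$$\partial_aU-\Delta_DU=X_jU(V-U)\ ,\qquad \partial_aV-\Delta_DV=kX_jV(U-V)\ .$$
Every pair of equal caloric functions is a solution. By comparison $U_j,V_j\le1$, so $X_j\to\infty$ by \eqref{esc}. As in \eqref{zeta}, we have $|U_j-V_j|\le C/(X_ja)$. Comparison with the caloric functions starting from the minimum and the maximum of $U_j(a'),V_j(a')$ gives
\begin{equation}\label{sand}
\|U_j(a)-e^{(a-a')\Delta_D}U_j(a')\|_\infty\le C/(X_ja')\ ,\qquad 0<a'\le a\ .
\end{equation}

Take $a'=X_j^{-1/2}$ and pass to a weak$^*$ limit $\psi\ge0$ of $U_j(a')$. Then $U_j(a),V_j(a)\to e^{a\Delta_D}\psi$ uniformly for each $a>0$. With $H_i:=\int_Jb_ie^{a\Delta_D}\rd a$, the birth laws yield
$$U_j(0)\to\eta H_1\psi\ ,\qquad V_j(0)\to\xi H_2\psi\qquad\text{uniformly.}$$
Our normalization shows that $\psi\ne0$. Put $f:=(\eta H_1\psi)^\theta(\xi H_2\psi)^{1-\theta}$.

In the variable $t=X_ja$ the diffusion coefficient tends to zero. By strong continuity of the heat semigroup on $C_0(\Om)$ and Gronwall's lemma, $(U_j,V_j)(t/X_j)$ converges uniformly to the solution of $U'=U(V-U)$, $V'=kV(U-V)$ with the above initial values. This system conserves $U^\theta V^{1-\theta}=f$, and $|U-V|\le C/t$. Therefore
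$$\limsup_j\|U_j(t/X_j)-f\|_\infty\le C/t\ .$$
Using \eqref{sand} with $a'=t/X_j$ and letting $t\to\infty$, we find $\psi=f$.

In particular $\eta>0$. By Hopf's lemma, the infimum $m_-$ and the supremum $m_+$ of $\psi/\varphi_1$ lie in $(0,\infty)$. Since $H_i\varphi_1=\varphi_1$, the identity $\psi=f$ implies $m_-\ge\eta^\theta\xi^{1-\theta}m_-$ and $m_+\le\eta^\theta\xi^{1-\theta}m_+$. Thus $\eta^\theta\xi^{1-\theta}=1$, which is (ii). \qed

\section{Strong Cooperation: Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S4}

In this section we assume \eqref{H} and use the results of Section~\ref{S5}. Let $n\le p<\infty$.

\begin{lem}\label{L1}
For each $X\ge0$ there is a function $\omega_X$ with $\int_J\omega_X\le C\log(2+X)$ such that every regular cohort with $\|w(0)\|_p\le X$ satisfies
$$\|w(a)\|_p\le\omega_X(a)\ \text{ on } J\ ,\qquad \|w(a)\|_p+a^{1/2}\|w(a)\|_\infty\le C(X)\ \text{ on }(0,a_m/2]\ .$$
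\end{lem}

\begin{proof}
As long as $(\alpha_2+\beta_2)\int_0^a\|w\|_\infty\le\log2$, we have $w(a)\le2e^{a\Delta_D}w(0)$ by \eqref{pot}. Then $\int_0^a\|w\|_\infty\le CX\sqrt a$ by \eqref{smooth}. These estimates therefore persist up to $a_X:=c(1+X)^{-2}$, with $c>0$ small.

Take $\omega_X:=2X$ on $(0,a_X]$. On $(a_X,a_m/2]$ take $\omega_X(a):=C/a$, as allowed by \eqref{Q}. On $(a_m/2,a_m)$ take the bound \eqref{univ} with $m=2$.
\end{proof}

\begin{lem}\label{L2}
If $\eta,\xi\le\ell$, then every global solution satisfies $\int_J\|w(t,a)\|_p\,\rd a\le C(\ell,p)$ for all large $t$.
\end{lem}

\begin{proof}
Put $X(t):=\|w(t,0)\|_p$. For $t\ge a_m$, the birth laws and Lemma~\ref{L1} give
$$X(t)\le C\ell\int_J\|w(t,a)\|_p\,\rd a\le C\ell\log\Big(2+\sup_{[t-a_m,t]}X\Big)\ .$$
Since $X$ is locally bounded and the logarithm is sublinear, $X$ is bounded. Its upper limit $X_\infty$ satisfies $X_\infty\le C\ell\log(2+X_\infty)$, so $X_\infty\le C(\ell,p)$. Lemma~\ref{L1} now gives the claim.
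\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\eta,\xi\le\ell$, and allow constants to depend on $\ell$. By Lemma~\ref{L2}, all cohorts born sufficiently late satisfy $\|u(0)\|_n\le C\eta$ and $\|v(0)\|_n\le C$.

Consider such a cohort. As long as $\int_0^a\|u\|_\infty\le1$, estimates \eqref{pot} and \eqref{smooth} give successively
$$\int_0^a\|v\|_\infty\le C\ ,\qquad u(a)\le Ce^{a\Delta_D}u(0)\ ,\qquad\int_0^a\|u\|_\infty\le C\eta\ .$$
If $C\eta<1$, these bounds hold on all of $J$. Hence, for large $t$,
$$\|u(t,a)\|_\infty\le C\|u(t-a,0)\|_\infty\ ,\qquad \|u(t,0)\|_\infty\le C\eta\sup_{t-a_m\le t'\le t}\|u(t',0)\|_\infty\ .$$
For $C\eta\le1/2$, the supremum of $\|u(\cdot,0)\|_\infty$ is at least halved from each interval of length $a_m$ to the next. This proves exponential decay.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Theorems~\ref{T1} and~\ref{T3} we may assume $\eta_j\to\eta\in(0,\infty)$. By \eqref{Q} and parabolic regularity, a subsequence of $(u_j,v_j)$ converges in $C^{1,2}_{loc}(J\times\bar\Om)$ to a cohort $(u,v)$.

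Coexistence states are global solutions, so Lemma~\ref{L2} bounds $\|w_j(0)\|_p$. Lemma~\ref{L1} and dominated convergence then give convergence in $L_1(J,L_p)$. Thus the birth densities converge in $L_p$, and their limits $u(0),v(0)$ satisfy \eqref{3}. Continuity at $a=0$ follows by passing to the limit in
$$\|u_j(a)-e^{a\Delta_D}u_j(0)\|_p\le C\int_0^a\|w_j\|_\infty\|w_j\|_p\le C\sqrt a\ ,\qquad a\le a_m/2\ ,$$
and in the same estimate for $v_j$.

Suppose that a subsequence of $(w_j)$ were bounded on $[a_m/2,a_m)\times\Om$. Lemma~\ref{L1} would bound $\int_J\|w_j\|_\infty$. Then \eqref{3} and \eqref{pot} would bound $w_j$ on $J\times\Om$, contrary to \eqref{esc}.

Consequently, Lemma~\ref{L3}(d) below gives $\tau\|u_j(a_m-\tau)\|_\infty\ge A_1/4$ for each small $\tau$ and all large $j$. The limit inherits this inequality, so $\Sigma\ne\emptyset$. By \eqref{zeta} both components are unbounded, and so both are positive by the strong maximum principle. Together with Theorem~\ref{T4}, this proves (i) and (ii).

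Finally, $\|u(a)\|_\infty\le C(a^{-1/2}+(a_m-a)^{-1})$. Hence $u(0)$ is bounded if the integral in (iii) converges. If it diverges, then $\int_Jb_1u(a,x_0)\,\rd a=\infty$ for $x_0\in\Sigma$ by (ii). Fatou's lemma then gives $u(0,x)\to\infty$ as $x\to x_0$. The argument for $v(0)$ is the same.
\end{proof}

\section{The Universal Estimate: Proof of Theorem~\ref{T4}}\label{S5}

Assume \eqref{H}. Given a cohort, write $\tau=a_m-a=e^{-s}\le a_m/2$ and put
$$U(s,x):=\tau u(a,x)/A_1\ ,\qquad h(s,x):=\tau\zeta(a,x)\ ,\qquad E_s:=\{x\in\Om\,;\,U(s,x)>1/4\}\ .$$
By \eqref{Q} and \eqref{zeta}, we have $0\le U\le C$ and $|h|\le Ce^{-s}$. With $c_1:=\alpha_1A_1$ and $c_2:=\beta_1A_2$, the equations become
\begin{align*}
\partial_sU-e^{-s}\Delta U&=U\big(U-1-(1+c_1)h\big)\ ,\\
\partial_sh-e^{-s}\Delta h&=-h\big(1+(c_1+c_2)U-c_2h\big)\ .
\end{align*}
Let $\gamma:=1+c_1+c_2$ and $Z:=\big(U-1-\frac{1+c_1}{1+\gamma}h,\,h\big)$. Then $|U-1|\le2|Z|$ and
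\begin{equation}\label{Z}
\partial_sZ-e^{-s}\Delta Z=\Lambda Z+Q(Z)\ ,\qquad |Z|\le C_0\ .
\end{equation}
Here $\Lambda:=\mathrm{diag}(1,-\gamma)$, the map $Q:\R^2\to\R^2$ is a homogeneous quadratic polynomial, and $C_0$ is independent of the cohort.

We use the Liouville theorem of Merle and Zaag \cite{MZ}. For $n\le5$ it states that a solution of $\partial_tW-\Delta W=|W|W$ on $(-\infty,0)\times\R^n$ with $|W|\le C/|t|$ is either $0$ or $\pm1/(T-t)$ with $T\ge0$. The next lemma follows their way of deriving uniform estimates from this theorem. Part (b) is a form of the nondegeneracy property of Giga and Kohn \cite{GK}.

\begin{lem}\label{L3}
There are $s_0,d_0>0$ such that the following holds for all cohorts and all $s\ge s_0$.
\begin{itemize}
\item[(a)] We have $|\nabla U(s)|\le e^{s/2}/12$. The sets $E_s$ decrease with $s$ and have distance at least $d_0$ from $\partial\Om$. Moreover, $U(s)>1/2$ on $E_{s+2}$.
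\item[(b)] If $x\in\bar\Om\setminus E_s$, then $U(s+\sigma,x)\le Ce^{-\sigma/2}$ for $\sigma\ge0$.
\item[(c)] Given $\delta,R>0$, there is $s_*$ such that $s\ge s_*$ and $x\in E_{s+s_*}$ imply $|Z|\le\delta$ on $[s,s+R]\times B(x,Re^{-s/2})$.
\item[(d)] If $E_s=\emptyset$, then $w\le C(s)$ on $[a_m/2,a_m)\times\Om$. Moreover, $\Sigma=\bigcap_{s\ge s_0}E_s$.
\end{itemize}
\end{lem}

\begin{proof}
Take any cohorts $(u_k,v_k)$, points $x_k\in\bar\Om$, and numbers $\tau_k=e^{-s_k}\to0$. Set
$$W_k(t,y):=\tau_ku_k(a_m+\tau_kt,\,x_k+\sqrt{\tau_k}\,y)/A_1\ .$$
By \eqref{Q}, \eqref{zeta}, and parabolic estimates up to the boundary, a subsequence converges in $C^{1,2}_{loc}$ to a solution of $\partial_tW-\Delta W=W^2$ with $0\le W\le C/|t|$ for $t<0$. It is defined either on $\R^n$, or on a half-space with zero boundary values. In the second case, odd reflection and the Liouville theorem give $W=0$. In both cases $W$ is independent of $y$. Therefore
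\begin{equation}\label{ode}
e^{-s/2}|\nabla U|+|\partial_sU+U-U^2|\to0\quad\text{as }s\to\infty\ ,
\end{equation}
uniformly in $x$ and in the cohort.

(a) Choose $s_0$ so large that, for $s\ge s_0$, the gradient bound holds, $(1+c_1)|h|\le1/6$, and $\partial_sU\le-1/8$ wherever $1/4\le U\le1/2$. Since $U=0$ on $\partial\Om$, all claims in (a) follow.

(b) On $\Om\cap B(x,e^{-s/2})$ we have $U\le1/3$ at time $s$, hence at all later times. There $U(s+\sigma,y)$ is a subsolution for the operator $\partial_\sigma-e^{-s-\sigma}\Delta+\frac12$. Compare it with the supersolution
$$(1+4n)e^{-\sigma/2}-4ne^{-\sigma}+e^s|y-x|^2$$
and put $y=x$.

(c) Otherwise there are counterexamples with $s_k\ge k$ and $x_k\in E_{s_k+k}$. By (a), the limit $W$ satisfies $|t|W(t,0)\ge1/4$ for $-1\le t<0$. Hence $W=1/|t|$. This means that $Z\to0$ on the cylinders in question, a contradiction.

(d) If $E_s=\emptyset$, then (b) and \eqref{zeta} give $w\le C(s)\tau^{-1/2}$. This is integrable, so the first claim follows from \eqref{pot}, started at $a_m/2$.

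Clearly $\bigcap E_s\subset\Sigma$. If $x\notin\bigcap E_s$, then by (b) a neighborhood of $x$ misses some $E_s$. On this neighborhood $w\le C\tau^{-1/2}$. For large $C'$, the function $e^{C'\sqrt\tau}w$, extended by zero outside $\Om$, is therefore subcaloric and integrable near $(a_m,x)$. Such a function is locally bounded, so $x\notin\Sigma$.
\end{proof}

The central step is the following quantitative unique continuation property, which is proved in Section~\ref{S6}. It is essential that $c_0$ does not depend on $\vartheta$.

\begin{prop}\label{P}
There are $\ve\in(0,1/4)$ and $c_0\in(0,1)$, depending only on $n,\gamma,Q,C_0$, such that for every $\vartheta\in(0,1)$ there are $L,s_1,M_1>0$ and $\delta\in(0,\ve)$ with the following property. Let $M\ge M_1$, and let $Z$ be a smooth real solution of \eqref{Z} on $[0,M]\times B_{3L}$. Suppose that
$$|Z|\le\delta\ \text{ on }[0,s_1]\times B_{3L}\ ,\qquad |Z|\le\ve\ \text{ on }[0,M]\times E\ ,$$
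where $E\subset B_1$ is measurable with $|E|\ge\vartheta|B_1|$. Then $|Z(s,\cdot)|\le\ve$ on all of $B_1$ for some $s\in[c_0M,M]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T4}]
Fix $\vartheta\le2^{-n}$ and put $c:=c_0/2$. Take $s_*\ge s_0$ from Lemma~\ref{L3}(c), for the number $\delta$ of Proposition~\ref{P} and $R:=\max\{s_1,3L+1\}$. Enlarge $s_*$ so that $r_*:=e^{-s_*/2}\le d_0/R$. We claim that, for all $M$ beyond a threshold depending on $\vartheta$, every ball $B=B(x_0,r)$ with $r\le r_*$ satisfies
\begin{equation}\label{ink}
|B\cap E_M|\ge\vartheta|B|\quad\Longrightarrow\quad B\subset E_{cM}\ .
\end{equation}

Write $r=e^{-s/2}$ and $M':=M-s-s_*$. Suppose first that $M'\ge M_1$. The function $Z(s+\sigma,x_0+rx)$ solves \eqref{Z} in the variables $(\sigma,x)$. By Lemma~\ref{L3}(a),(c), it satisfies the hypotheses of Proposition~\ref{P} on $[0,M']$, with $E$ the rescaled set $B\cap E_M$. Thus $U\ge1-2\ve>1/4$ on $B$ at some time not less than $s+c_0M'\ge cM$. This gives $B\subset E_{cM}$.

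Suppose next that $M'<M_1$. Then $r\le C(\vartheta)e^{-M/2}$. By Lemma~\ref{L3}(a), the function $U(M/2,\cdot)$ exceeds $1/2$ somewhere in $B$, and its oscillation on $B$ is at most $re^{M/4}<1/4$. Thus $B\subset E_{M/2}\subset E_{cM}$. This proves \eqref{ink}.

After enlarging the threshold, no ball of radius $r_*$ satisfies the hypothesis of \eqref{ink}. Indeed, two such balls whose centers are $r_*$ apart share at least the fraction $2^{-n}$ of their volume. Repeated use of \eqref{ink} along a straight chain of balls would therefore put a point outside $\Om$ into $E_{c^NM}$, with $N$ depending only on $\mathrm{diam}(\Om)/r_*$.

We now apply a covering argument of Krylov--Safonov type. Since $E_M$ is open, each $x\in E_M$ is the center of a ball $B(x,5r_x)$ with $5r_x<r_*$ in which $E_M$ has density exactly $\vartheta$. By \eqref{ink} this ball lies in $E_{cM}$. Vitali's lemma provides disjoint balls $B(x_i,r_{x_i})$ whose fivefold enlargements cover $E_M$. Hence
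$$|E_M|\le\vartheta\sum_i|B(x_i,5r_{x_i})|\le5^n\vartheta\,|E_{cM}|\ .$$
Choose $\vartheta$ with $5^n\vartheta\le c^{mp}$. Then $M^{mp}|E_M|\le(cM)^{mp}|E_{cM}|$ for large $M$, so $|E_M|\le CM^{-mp}$. By Lemma~\ref{L3}(b),
$$\|U(s)\|_p\le C|E_{s/2}|^{1/p}+Ce^{-s/4}\le Cs^{-m}\ ,\qquad s\ge2s_0\ .$$
Together with \eqref{zeta} and \eqref{Q}, this proves \eqref{univ}. The statements about the closed set $\Sigma$ follow from $|E_M|\to0$ and Lemma~\ref{L3}(a),(c),(d).
\end{proof}

\section{Unique Continuation: Proof of Proposition~\ref{P}}\label{S6}

We work on the convex domains
$$D_\rho:=\{x+iy\in\C^n\,;\,|x|+2|y|<\rho\}\ ,$$
whose real points form $B_\rho$. Choose $C_Q$ such that $|Q(X)-Q(Y)|\le C_Q(|X|+|Y|)|X-Y|$ on $\C^2$, and put $C_\gamma:=1+1/(\gamma-1)$. Fix $\ve>0$ with
\begin{equation}\label{eps}
(16+192C_Q)\ve<1\ ,\qquad 8eC_\gamma C_Q\ve\le1\ .
\end{equation}
We call $(s,\rho)$ \emph{admissible} if $Z(s,\cdot)$ extends holomorphically from $B_\rho$ to $D_\rho$ with $|Z(s,\cdot)|\le\ve$.

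The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that a real polynomial $P$ of degree at most $m$ satisfies $\sup_{B_1}|P|\le(4n|B_1|/|E'|)^m\sup_{E'}|P|$ for measurable $E'\subset B_1$. Combined with the Bernstein--Walsh inequality, it gives $C_n\ge2$ such that
\begin{equation}\label{remez}
\sup_{z\in\C^n,\,|z|\le3}|P(z)|\le(C_n/\vartheta)^m\sup_{E'}|P|\qquad\text{if }|E'|\ge\vartheta|B_1|/2\ .
\end{equation}
We set $L:=9(C_n/\vartheta)^6\ge36$. The number $s_1$ will be large depending on $\vartheta$, and $\delta$ and $M_1$ are chosen last.

In Steps 1--3 we assume that $(s,\rho)$ is admissible and that
\begin{equation}\label{range}
s\ge s_1\ ,\qquad L\le\rho\le2L\ ,\qquad s\le K\le s^3\ ,\qquad s+K\le M\ .
\end{equation}
We put $\kappa:=e^{-s/4}$ and $\mu(\sigma):=e^{-s-\sigma}$.

\subsection*{Step 1. A decaying approximate solution}
We use a Lyapunov--Perron iteration in which the Laplacian is a perturbation. As in Nekhoroshev-type estimates, the iteration is stopped after finitely many steps.

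For functions on $[0,\infty)\times D_r$ that are holomorphic in $z$, let $[Y]_r:=\sup e^\sigma|Y(\sigma,z)|$. Define
$$(\mathcal TN)(\sigma):=\Big(-\int_\sigma^\infty e^{\sigma-\sigma'}N_1(\sigma')\,\rd\sigma'\,,\ \int_0^\sigma e^{-\gamma(\sigma-\sigma')}N_2(\sigma')\,\rd\sigma'\Big)\ .$$
Then $(\partial_\sigma-\Lambda)\mathcal TN=N$ and $[\mathcal TN]_r\le C_\gamma[N]_r$. Put $\mathcal N(Y):=\mu\Delta Y+Q(Y)$ and
$$Y^0:=0\ ,\qquad Y^{j+1}:=\big(0,e^{-\gamma\sigma}Z_2(s,\cdot)\big)+\mathcal T\mathcal N(Y^j)\ .$$

Let $k:=\lceil K\rceil$ and $r_j:=\rho-j\kappa/(k+1)$. We claim that $[Y^{j+1}-Y^j]_{r_j}\le\ve e^{-j}$ for $j\le k$. This is clear for $j=0$. If it holds up to $j$, then $[Y^j]_{r_j}$ and $[Y^{j+1}]_{r_j}$ are at most $2\ve$. Cauchy's estimate gives
$$[\mathcal N(Y^{j+1})-\mathcal N(Y^j)]_{r_{j+1}}\le\big(18ne^{-s}(k+1)^2\kappa^{-2}+4C_Q\ve\big)\ve e^{-j}\le C_\gamma^{-1}\ve e^{-j-1}\ ,$$
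where we used \eqref{eps}, \eqref{range}, and that $s_1$ is large. The claim follows by induction.

Set $Y:=Y^{k+1}$, $F:=\mathcal N(Y^{k+1})-\mathcal N(Y^k)$, and $G:=Z_1(s,\cdot)-Y_1(0,\cdot)$. These functions are holomorphic on $D_{\rho-\kappa}$ and real at real points. They satisfy
$$|Y|\le2\ve e^{-\sigma}\ ,\qquad|F|\le e^{-K}\ ,\qquad|G|\le3\ve\ .$$
On $[0,K]\times B_{\rho-\kappa}$, the difference $d(\sigma):=Z(s+\sigma)-Y(\sigma)$ is bounded by $C_0+1$ and solves
\begin{equation}\label{d}
\partial_\sigma d-\mu\Delta d=\Lambda d+Q(Y+d)-Q(Y)+F\ ,\qquad d(0)=(G,0)\ .
\end{equation}

\subsection*{Step 2. The function $G$ is exponentially small}
We show that
\begin{equation}\label{G}
|G(z)|\le e^{-K/4}\qquad\text{for }z\in\C^n,\ |z|\le3\ .
\end{equation}
Let $P$ be the Taylor polynomial of $G$ at $0$ of degree $m:=\lfloor K/\log(L/9)\rfloor\le K$. Since $D_{\rho-\kappa}$ contains the complex ball of radius $L/3$, we have
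$$|G-P|\le6\ve(9/L)^{m+1}\le e^{-K}\qquad\text{for }|z|\le3\ .$$

Put $\lambda:=e^{s/8}$. Let $E'$ be the set of $x\in E$ such that $|\partial_i\partial^\alpha P(x)|\le\lambda|\partial^\alpha P(x)|$ for all $i$ and all multi-indices $\alpha$. A nonzero polynomial $f$ of one variable and degree at most $K$ satisfies $|f'|\le\lambda|f|$ at distance at least $K/\lambda$ from its zeros. Apply this on the lines parallel to the axes. Fubini's theorem gives $|E\setminus E'|\le CK^{n+2}/\lambda$, so $|E'|\ge\vartheta|B_1|/2$ for large $s_1$.

Fix $x\in E'$ and put $g:=|P(x)|$. We claim that $g\le e^{-K/2}$. Suppose not. Then $e^{-K}\le\ve g$, and also $g\le4\ve$. Since $|\partial^\alpha P(x)|\le\lambda^{|\alpha|}g$ and $\lambda\kappa$ is small, Taylor's formula yields
$$|G(y)-P(x)|\le2\ve g\ ,\qquad y\in B(x,\kappa)\ .$$
Define $S\in[0,K/2]$ by $ge^S=4\ve$. We show that the instability forces $|Z(s+S,x)|>\ve$.

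By \eqref{d}, Lemma~\ref{A1} applies to $d$ with
$$f(\sigma,\phi)=\phi+C_Q(4\ve e^{-\sigma}+\phi)\phi+\ve g\ ,\qquad\phi(0)=(1+2\ve)g\ .$$
As long as $\phi\le2ge^\sigma$ and $\sigma\le S$, integration gives $e^{-\sigma}\phi\le(1+3\ve+24C_Q\ve)g<2g$. So this bound persists up to $S$. It follows that
$$|d|\le3ge^\sigma\quad\text{on }[0,S]\times B(x,\kappa/2)\ .$$
On this set, the scalar function $\tilde d:=d_1-P(x)e^\sigma$ satisfies $|\tilde d(0)|\le2\ve g$ and
$$|\partial_\sigma\tilde d-\mu\Delta\tilde d-\tilde d|\le3C_Qge^\sigma(4\ve e^{-\sigma}+3ge^\sigma)+\ve g\ .$$
A second application of Lemma~\ref{A1}, together with \eqref{eps}, gives
$$|\tilde d(S,x)|\le(4+48C_Q)\ve\,ge^S<\ve\ .$$
Hence $|Z_1(s+S,x)|>4\ve-\ve-2\ve=\ve$. This contradicts $x\in E$.

Thus $|P|\le e^{-K/2}$ on $E'$. By the choice of $L$, we have $(C_n/\vartheta)^m\le e^{K/6}$. So \eqref{remez} gives $|P|\le e^{-K/3}$ for $|z|\le3$, and \eqref{G} follows.

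\subsection*{Step 3. Continuation}
There is $c_*\in(0,1)$, independent of $\vartheta$, such that for $s/4\le K'\le K$ and $3\le\rho'\le\rho-\kappa$,
\begin{equation}\label{cont}
|G|\le e^{-K'}\ \text{on }D_{\rho'}\quad\Longrightarrow\quad(s+c_*K',\,\rho'-2\kappa)\ \text{is admissible.}
\end{equation}
Indeed, Lemma~\ref{A1} with $f=C\phi+e^{-K}$ gives $|d|\le3e^{C\sigma-K'}$ on $[0,K]\times B_{\rho'-\kappa}$. Let $1\le S\le K$. By Lemma~\ref{A3}(i), the function $d(S)$ extends to $D_{\rho'-2\kappa}$ with $|d(S)|\le C'e^{C'S-K'}$, provided this bound is at most one. Here $C'\ge1$ depends only on $n,\gamma,Q,C_0$.

Take $c_*:=1/(2C')$ and $S:=c_*K'$. For large $s_1$ we obtain
$$|Z(s+S)|\le2\ve e^{-S}+C'e^{-K'/2}\le\ve\quad\text{on }D_{\rho'-2\kappa}\ .$$

\subsection*{Step 4. Iteration}
Put $s_{k+1}:=s_k^2$ and $\rho_k:=(1+2^{1-k})L$ for $k\ge1$. By Lemma~\ref{A3}(ii) with $Y=F=0$, the pair $(s_1,\rho_1)$ is admissible if $\delta=\delta(s_1,L)$ is small.

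Suppose that $(s_k,\rho_k)$ is admissible and that $s_k+s_k^3\le M$. Apply Steps 1 and 2 with $K=s_k^3$. Put $\rho':=\rho_k-2^{-k-1}L$ and $r:=2^{-k}$. For large $s_1$ we have $\kappa\le2^{-k-2}L$. Hence every complex ball of radius $3r$ centered in $D_{\rho'}$ lies in $D_{\rho_k-\kappa}$, where $|G|\le1$.

By Hadamard's three circles theorem, the supremum of $|G|$ on the concentric ball of radius $2r$ is at most the cube root of its supremum on the ball of radius $r$. Starting from \eqref{G}, we reach any point of $D_{\rho'}$ along a segment in at most $3L2^k$ steps of length at most $r$. Therefore
$$|G|\le\exp\big(-3^{-3L2^k}s_k^3/4\big)\quad\text{on }D_{\rho'}\ .$$
Recall that $s_k=s_1^{2^{k-1}}$. If $s_1\ge4\cdot3^{6L}/c_*$, the right hand side is at most $e^{-K'}$ with $K':=(s_k^2-s_k)/c_*$. Since $\rho'-2\kappa\ge\rho_{k+1}$, implication \eqref{cont} shows that $(s_{k+1},\rho_{k+1})$ is admissible.

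Let $M_1:=s_1+s_1^3$, and let $k\ge2$ be the first index with $s_k+s_k^3>M$. Then $(s_k,\rho_k)$ is admissible and
$$s_k=s_{k-1}^2\le M^{2/3}\le M/2\le s_k^3\ .$$
So \eqref{range} holds with $K=M/2$. By \eqref{G}, we may apply \eqref{cont} with $\rho'=3$ and $K'=M/8$. Thus $(s_k+c_*M/8,\,1)$ is admissible. This proves Proposition~\ref{P} with $c_0:=c_*/8$. \qed

\appendix
\section{Auxiliary Results: Slow Diffusion and Holomorphic Extension}

As before, $\kappa=e^{-s/4}$ and $\mu(\sigma)=e^{-s-\sigma}$. The first lemma says that values at distance $\kappa/2$ have negligible influence.

\begin{lem}\label{A1}
Given $C_1>0$, the following holds for all large $s$ and all $S\le s^3$. Let $d$ be a real scalar or vector valued $C^{1,2}$ function on $[0,S]\times B(x,\kappa/2)$ with
$$|d|\le C_1\ ,\qquad d\cdot(\partial_\sigma d-\mu\Delta d)\le|d|\,f(\sigma,|d|)\ ,$$
where $f(\sigma,\cdot)$ has Lipschitz constant $C_1$ on $[0,C_1]$. Let $\phi\ge0$ solve $\phi'=f(\sigma,\phi)$ on $[0,S]$ with $\phi(0)\ge|d(0,\cdot)|$. Then $|d(\sigma,x)|\le\phi(\sigma)+e^{-s^3}$ for $\sigma\le S$.
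\end{lem}

\begin{proof}
The function
$$\psi(\sigma,y):=4C_1\exp\Big((C_1+2)\sigma-\frac{e^{s/4}}{2\sqrt n}\Big)\sum_{i=1}^n\cosh\big(e^{s/2}(y_i-x_i)\big)$$
satisfies $\partial_\sigma\psi-\mu\Delta\psi\ge(C_1+1)\psi$. It exceeds $C_1$ near the lateral boundary. At a first point where $|d|=\phi+\psi$, we would have
$$\phi'+(C_1+1)\psi\le(\partial_\sigma-\mu\Delta)|d|\le f(\sigma,|d|)\le\phi'+C_1\psi\ ,$$
which is impossible. Finally, $\psi(\sigma,x)\le e^{-s^3}$ for large $s$.
\end{proof}

Let $\mathcal X_\rho$ be the space of bounded measurable functions on $\R^n\cup D_\rho$ that are holomorphic on $D_\rho$, with the supremum norm. Here $D_0=\emptyset$. That the heat semigroup of $\R^n$ acts on such spaces is shown by Ervedoza and Tendani-Soler \cite{ET}; see also \cite{SW}. We need a version in which the domain may grow.

\begin{lem}\label{A2}
For $0\le\rho'\le\rho$ and $t>0$,
$$\|e^{t\Delta}f\|_{\mathcal X_\rho}+\sqrt t\,\|\nabla e^{t\Delta}f\|_{\mathcal X_\rho}\le C(n)\,e^{(\rho-\rho')^2/t}\,\|f\|_{\mathcal X_{\rho'}}\ .$$
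\end{lem}

\begin{proof}
The function $e^{t\Delta}f$ is entire, and the bound is standard at real points. Let $z=x+iy\in D_\rho$ with $y\ne0$. In the heat integral, replace $x'\in\R^n$ by
$$\Gamma(x'):=x'+i\Big(|y|-\frac{\rho-\rho'}2-\frac{|x'-x|}2\Big)_+\frac y{|y|}\ .$$
The deformation takes place inside $D_{\rho'}$. It is therefore justified by Cauchy's theorem on each line parallel to $y$, and its Jacobian has modulus at most $3/2$. Since $|\mathrm{Im}(z-\Gamma)|\le(\rho-\rho'+|x'-x|)/2$, we have
$$\mathrm{Re}\sum_i(z_i-\Gamma_i)^2\ge\tfrac12|x'-x|^2-\tfrac12(\rho-\rho')^2\ .$$
Inserting this into the Gaussian kernel and its gradient gives the claim.
\end{proof}

\begin{lem}\label{A3}
Let $s\ge0$ and $S\ge1$. Let $Y,F$ be continuous on $[0,S]\times D_{\rho+\kappa}$ and holomorphic in $z$, with $|Y|\le1$ and $|F|\le\delta$. Let $d$ solve the differential equation in \eqref{d} on $[0,S]\times B_{\rho+\kappa}$, with $|d|\le\delta$. Suppose that either
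\begin{itemize}
\item[(i)] $d(0)$ extends holomorphically to $D_\rho$ with $|d(0)|\le\delta$, or
\item[(ii)] $s=0$.
\end{itemize}
Then $d(S)$ extends holomorphically to $D_\rho$ with $|d(S)|\le Ce^{CS}\delta$, provided this bound is at most one. In case {\rm(i)} the constant $C\ge1$ depends only on $n,\gamma,Q$. In case {\rm(ii)} it also depends on $\rho$.
\end{lem}

\begin{proof}
Put $t(\sigma):=\int_0^\sigma\mu\le\kappa^2$ and $\Pi(\sigma,\sigma'):=e^{(t(\sigma)-t(\sigma'))\Delta}$. Let $\rho(\sigma):=\rho$ in case (i) and $\rho(\sigma):=\rho\,t(\sigma)/t(S)$ in case (ii). By Lemma~\ref{A2}, the operators $\Pi(\sigma,\sigma'):\mathcal X_{\rho(\sigma')}\to\mathcal X_{\rho(\sigma)}$ are bounded by $C(n)$ in case (i) and by $C(n)e^{2\rho^2}$ in case (ii).

Take $\chi\in C_c^\infty(B_{\rho+\kappa})$ with $\chi=1$ on $B_\rho$ and $|\nabla^j\chi|\le C\kappa^{-j}$ for $j\le2$. Write $N(d):=\Lambda d+Q(Y+d)-Q(Y)$. Then
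$$(\partial_\sigma-\mu\Delta)(\chi d)=\mathbf 1_{B_\rho}N(\chi d)+\mathbf 1_{\R^n\setminus B_\rho}\chi N(d)+\chi F+\mu\big(d\Delta\chi-2\,\mathrm{div}(d\nabla\chi)\big)\ .$$
Thus, on $\R^n$, the function $\hat d=\chi d$ solves
\begin{equation}\label{duh}
\hat d(\sigma)=g(\sigma)+\int_0^\sigma\Pi(\sigma,\sigma')\big[\mathbf 1_{D_\rho}N(\hat d(\sigma'))\big]\,\rd\sigma'\ ,
\end{equation}
where $g$ collects the contributions of $\chi d(0)$ and of the remaining sources.

Each of these sources extends to $D_\rho$, either by $F$ or by zero. Moreover,
$$\int_0^\sigma\mu\le\kappa^2\ ,\qquad\int_0^\sigma\frac{\mu(\sigma')\,\rd\sigma'}{\sqrt{t(\sigma)-t(\sigma')}}\le2\kappa\ .$$
Lemma~\ref{A2} therefore gives $\|g(\sigma)\|_{\mathcal X_{\rho(\sigma)}}\le C(1+S)\delta$.

The map $N$ vanishes at zero and is uniformly Lipschitz on the unit ball of $\C^2$. Hence the Picard iterates of \eqref{duh}, started at zero, are bounded in $\mathcal X_{\rho(\sigma)}$ by $C(1+S)e^{C\sigma}\delta\le1$, and they converge uniformly. By Gronwall's lemma their limit equals $\chi d$ on $\R^n$. At $\sigma=S$ it is the required extension.
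\end{proof}

\end{document}
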